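# Integrable Supersymmetric KP Systems: Classification and Embedding in Supersymmetric Self-Dual Yang–Mills Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all integrable Kadomtsev–Petviashvili (KP) extensions of the $N=1$ and $N=2$ supersymmetric KdV equations on a single superfield. The nonlinear terms may be nonlocal in $x$ and may contain one $y$-derivative. There is no such extension for $N=1$. For $N=2$ there is one only at $\alpha=-2$, and it is unique up to $y\to-y$. In particular, the $N=2$ super KP equation conjectured to be integrable by Nishino has no higher symmetry for any $\alpha$. We embed the integrable equation in the Chern–Simons reduction of supersymmetric self-dual Yang–Mills theory, and give its multi-soliton solutions.

## 1. *Introduction*

Many integrable systems are reductions of self-dual Yang–Mills theory [1]. Nishino [2] extended this programme to supersymmetric KP (SKP) systems. He reduced self-dual supersymmetric Yang–Mills (SDSYM) theory to the three-dimensional supersymmetric Chern–Simons (SCS) equations $F_{AB}=0$, and embedded two SKP equations in them.

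Both equations come from supersymmetric KdV (SKdV) equations [3,4]. For an odd $N=1$ superfield $\Psi$, with $\mathcal D^2=\partial\equiv\partial_x$, the SKdV equation is
$$4\Psi_t=\Psi_{xxx}+6(\Psi\,\mathcal D\Psi)_x .\tag{1.1}$$
For an even $N=2$ superfield $\Phi$, with $D=\partial_\theta+\frac12\bar\theta\partial$ and $\bar D=\partial_{\bar\theta}+\frac12\theta\partial$, it is
$$4\Phi_t=\Phi_{xxx}-(\alpha+2)\big(\Phi[D,\bar D]\Phi\big)_x-2(\alpha-1)(D\Phi\,\bar D\Phi)_x+3\alpha\Phi^2\Phi_x .\tag{1.2}$$
The latter is integrable for $\alpha=-2,1,4$ [4]. Up to rescalings of $t$ and $\Phi$, the SKP equations of [2] result from adding $3\partial^{-1}\Psi_{yy}$ to (1.1) and $3\partial^{-1}\Phi_{yy}$ to (1.2). The first was taken to be integrable, and was embedded again in [5]. The integrability of the second was conjectured. Brunelli and Das [6] proposed another $N=1$ equation, with the further term $6\mathcal D(\Psi\partial^{-1}\Psi_y)$.

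The embedding of [2] cannot decide integrability, because its abelian ansatz works for any equation solved for $\Phi_{yy}$. Integrable SKP hierarchies are known [3,6,7], but their existence does not show which equations for one superfield are integrable. We know of no earlier classification of these equations.

By an *extension* of (1.1) or (1.2) we mean a superfield equation with the linear part of KP, whose nonlinear terms each contain at most one $y$-derivative, and which reduces to the given equation when $\partial_y=0$. Any rational nonlocality in $x$ is allowed. We assume no scaling law, $U(1)$ symmetry or Hamiltonian structure. We call an extension *integrable* if it has at least one higher symmetry. Section 2 makes these terms precise.

**Theorem.** *Equation (1.1) has no integrable extension. Equation (1.2) has one if and only if $\alpha=-2$. In that case there are exactly two, namely*
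$$\begin{aligned}4\Phi_t={}&\Phi_{xxx}-6\Phi^2\Phi_x+6(D\Phi\,\bar D\Phi)_x+3W_y\\&+6W\Phi_x+6\,(DW\,\bar D\Phi-D\Phi\,\bar DW),\qquad W_x=\Phi_y ,\end{aligned}\tag{1.3}$$
*and its image under $y\to-y$. Each has infinitely many commuting symmetries.*

Thus the conjecture of [2] fails for every $\alpha$, and neither of the two $N=1$ equations above is integrable. At $\alpha=-2$ the second line of (1.3) is the only possible repair, up to sign.

Our method starts from the resonance analysis of Zakharov and Schulman [8], written in the symbolic language of [9]. It is known that associative algebras give integrable KP systems [10], and that integrable multicomponent KdV systems lead to Jordan algebras [11]. We show that a higher symmetry forces a certain momentum-dependent product to be associative, and then solve this condition. The existence half of the Theorem uses the hierarchy of Popowicz and of Delduc and Gallot [7]. The non-existence and uniqueness statements are the new results.

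## 2. *Reduction to an Associativity Condition*

Let $u$ denote finitely many bosonic and fermionic component fields. In an $n$-linear expression we replace $(\partial_x,\partial_y)$ acting on the $i$-th argument by $k_i=(\xi_i,\eta_i)$. A *flow* is a parity-preserving formal series
$$u_\tau=\sum_{n\ge1}\frac1{n!}\,G_n(u,\dots,u),$$
where the $G_n$ are symmetric and have coefficients in
$$R_n=\mathbb C(\xi_1,\dots,\xi_n)[\eta_1,\dots,\eta_n].$$
Arguments are taken with Grassmann-valued components, so no signs appear when they are permuted. A *superfield flow* is built from a superfield and its spinor derivatives, without explicit $\theta$'s.

We write $\xi_{12}=\xi_1+\xi_2$, and so on, and put
$$\xi=p-q,\qquad v\equiv\eta/\xi=p+q,\qquad \omega_j=p^j-q^j .\tag{2.1}$$
Then $\omega_1=\xi$, $\omega_2=\eta$, and $\omega_3=\frac14(\xi^3+3\eta^2/\xi)$ is the KP dispersion law. A flow $K$ is of *KP type* if $K_1=\omega_3$. An extension is a superfield flow of KP type which reduces to SKdV at $\eta_i=0$, and whose $K_n$, $n\geq 2$, have total degree at most one in the $\eta_i$.

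A *symmetry* is a flow commuting with $K$. We call $\Omega\in R_1$ *trivial* if it is a linear combination of $\omega_1,\omega_2,\omega_3$, the symbols of the three translations. The linear part of a superfield flow is a scalar $\Omega$ for $N=1$, and is
$$\Omega_+\,D\bar D/\xi+\Omega_-\,\bar DD/\xi\tag{2.2}$$
for $N=2$. A *higher symmetry* is a superfield symmetry for which $\Omega$, or at least one of $\Omega_\pm$, is non-trivial.

Put $\delta_n\Omega=\sum_i\Omega(k_i)-\Omega(\sum_ik_i)$ and $\Delta_n=\delta_n\omega_3$. Explicitly,
$$\Delta_n=\frac34\Big[\sum\xi_iv_i^2-\frac{(\sum\xi_iv_i)^2}{\sum\xi_i}\Big]+\frac14\Big[\sum\xi_i^3-\Big(\sum\xi_i\Big)^3\Big].\tag{2.3}$$
With $z_i=q_i-p_{i+1}$ this gives
$$\Delta_2=3\,\frac{\xi_1\xi_2}{\xi_{12}}\;z_1(z_1+\xi_{12}).\tag{2.4}$$

We call $k_1,\dots,k_n$ a *chain* if all $z_i$ vanish. The $\xi_i$ of a chain are arbitrary. Its total momentum has $(p,q)=(p_1,q_n)$, so every $\delta_n\omega_j$ vanishes on it. Since $\partial_v\omega_j=\frac j2\omega_{j-1}$ at fixed $\xi$, we have on a chain
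$$\frac{\partial\Delta_n}{\partial v_1}=\tfrac32\xi_1(q_1-q),\qquad \frac{\partial\Delta_n}{\partial v_n}=\tfrac32\xi_n(p_n-p).\tag{2.5}$$

**Lemma 1.** *For $n\ge3$, $\Delta_n$ is irreducible in $R_n$, and it divides $\delta_n\Omega$ only if $\Omega$ is trivial.*

*Proof.* By (2.3), $\Delta_n$ is a quadratic form of rank $n-1\ge2$ plus a non-zero constant. Hence it is irreducible.

A common shift of the $v_i$ fixes $\Delta_n$. The space of those $\Omega$ with $\Delta_n\mid\delta_n\Omega$ is therefore stable under $\partial_v$. Suppose it has a non-trivial element, and take one of least degree in $v$. Then $\partial_v\Omega$ is trivial, so $\Omega=c\,\omega_4+g(\xi)$ modulo trivial terms. Evaluation on chains gives $\delta_ng=0$, so $g$ is a multiple of $\xi$. Thus $c\ne0$, and $\delta_n\omega_4=J\Delta_n$ for some $J\in R_n$.

On a chain, the $v_1$- and $v_n$-derivatives of $\delta_n\omega_4$ equal those in (2.5) multiplied by $\frac43(p+q+q_1)$ and $\frac43(p+q+p_n)$ respectively. Both factors must equal $J$. This is impossible, since $q_1-p_n=\xi_2+\dots+\xi_{n-1}\neq0$. ∎

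Let $a$ and $b$ be plane waves forming a chain, with parameters $(p,r)$ and $(r,q)$. Their *resonant product* is the plane wave
$$a\circ b=\frac{K_2(a,b)}{3\xi_{12}},\tag{2.6}$$
which has parameters $(p,q)$. Its coefficients are polynomials in $r$ over $\mathbb C(\xi_1,\xi_2)$, where $\xi_1=p-r$ and $\xi_2=r-q$. We write such a coefficient as $X_{prq}$. A chain of three waves will always have parameters $(p,r),(r,s),(s,q)$.

**Lemma 2.** *Let $K$ be of KP type. The linear part of any symmetry is a derivation of the resonant product. If some symmetry has a scalar non-trivial linear part, then the product is associative.*

*Proof.* Allowing denominators $\Delta_n$, there is a unique substitution $u=w+\frac12H_2(w,w)+\cdots$ that turns $K$ into $w_t=\omega_3w$. It is given recursively by
$$\Delta_nH_n=K_n+\sum K_j(H_{n_1},\dots,H_{n_j}).\tag{2.7}$$
Here $H_1=1$, and the sum runs over partitions of the $n$ arguments into $j$ blocks, with $2\le j<n$.

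In the variable $w$, the $n$-linear term of a symmetry $G$ is annihilated by $\Delta_n$, so it vanishes for $n\ge2$. Hence $G$ becomes $w_\tau=G_1w$. At second order this says
$$K_2(G_1a,b)+K_2(a,G_1b)-G_1K_2(a,b)=\Delta_2\,G_2(a,b),$$
which gives the first claim at $z_1=0$. If $G_1=\Omega$ is scalar, we get at every order
$$(\delta_n\Omega)H_n=G_n+\sum G_j(H_{n_1},\dots,H_{n_j}).\tag{2.8}$$

Take $n=3$. Let $T$ be the right side of (2.7), and let $\Pi=\prod_{i<j}\Delta_2(k_i,k_j)$. Multiplication by $\Pi$ clears the denominators on the right of both (2.7) and (2.8). So $\Delta_3$ divides $(\delta_3\Omega)\Pi T$, and by Lemma 1 it divides $\Pi T$.

Now expand about a chain $a,b,c$. Equations (2.4)–(2.6) give
$$\Delta_3=3\,(\xi_1\xi_{23}z_1+\xi_{12}\xi_3z_2)+O(z^2),$$
$$\Pi T=27\,\xi_2\xi_{123}\Delta_2(k_1,k_3)\big[\xi_1\xi_{23}z_1\;a\circ(b\circ c)+\xi_{12}\xi_3z_2\;(a\circ b)\circ c\big]+O(z^2).$$
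On the chain, $\Delta_2(k_1,k_3)=3\xi_1\xi_2\xi_3\xi_{123}/\xi_{13}\neq0$. Divisibility therefore requires $a\circ(b\circ c)=(a\circ b)\circ c$. ∎

For an extension, the SKdV limit imposes one more condition. The product $a\circ b$ evaluates $K_2$ at $(v_1,v_2)=(2r+\xi_1,\,2r-\xi_2)$. The product $b\circ a$, with middle parameter $-r$, evaluates it at the opposite point. Since $K_2$ is affine in $(v_1,v_2)$,
$$(a\circ b)_r+(b\circ a)_{-r}=\frac{2}{3\xi_{12}}\,K_2(a,b)\Big|_{\eta=0}.\tag{2.9}$$
We write $\tilde X$ for the result of $\xi_1\leftrightarrow\xi_2$, $r\to-r$ in a coefficient $X$. Equivalently, $\tilde X_{prq}=X_{-q,-r,-p}$.

## 3. *$N=1$ SKP Equations*

For an odd $N=1$ superfield, the general resonant product is
$$a\circ b=A\;a\,\mathcal Db+B\;(\mathcal Da)\,b .$$
It follows that
$$\mathcal D(a\circ b)=\lambda\,\mathcal Da\,\mathcal Db+\mu\,ab,\qquad\lambda=A+B,\quad\mu=\xi_1B-\xi_2A .\tag{3.1}$$
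Thus $\mu$ is the amplitude for two resonant fermions to produce the boson.

**Lemma 3.** *If the product is associative, then $\mu=0$.*

*Proof.* The coefficients of the four independent monomials in the associator give
$$A_{psq}A_{prs}=A_{prq}\lambda_{rsq},\qquad A_{psq}B_{prs}=B_{prq}A_{rsq},\qquad B_{psq}\lambda_{prs}=B_{prq}B_{rsq},\tag{3.2}$$
$$B_{psq}\,\mu_{prs}=A_{prq}\,\mu_{rsq}.\tag{3.3}$$
The sum of the three equations (3.2) is
$$\lambda_{psq}\lambda_{prs}=\lambda_{prq}\lambda_{rsq}.\tag{3.4}$$

Suppose $\mu\neq0$. Then (3.3) makes both $A$ and $B$ non-zero, and (3.2) gives $\lambda\ne0$. Dividing (3.2) and (3.3) by (3.4), we may assume $\lambda=1$, with $A$ and $B$ rational.

Fix generic $p_0,q_0$ and put $g_r=B_{p_0rq_0}$. The last equation of (3.2) gives $B_{rsq_0}=g_s/g_r$. The function $g$ is not constant, because $A\neq0$. The first equation of (3.2), at $q=q_0$, now gives
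$$A_{prs}=\frac{g_p-g_r}{g_p-g_s},\qquad B_{prs}=\frac{g_r-g_s}{g_p-g_s}.$$
Hence $\mu_{prs}=(g_p-g_r)(g_r-g_s)\,\kappa_{prs}$, where
$$\kappa_{prs}=\frac1{g_p-g_s}\Big[\frac{p-r}{g_p-g_r}-\frac{r-s}{g_r-g_s}\Big].\tag{3.5}$$

Equation (3.3) becomes $\kappa_{prs}=\kappa_{rsq}$, so $\kappa$ is a non-zero constant. For fixed $r$ and $s$, (3.5) then expresses $p$ as a polynomial of degree two in the rational function $g_p$. Comparing degrees gives $1=2\deg g$, which is absurd. ∎

Lemma 3 holds for any number of $y$-derivatives. It says that on resonance an integrable $N=1$ equation has the form obtained from a bosonic one by the substitution $u\to\mathcal D\Psi$ of [12].

For an extension of (1.1), the right side of (2.9) is $a\,\mathcal Db+(\mathcal Da)b$, so $A+\tilde B=1$. If the extension is integrable, Lemmas 2 and 3 give $A=\lambda\xi_1/\xi_{12}$ and $B=\lambda\xi_2/\xi_{12}$. Then
$$\lambda+\tilde\lambda=\xi_{12}/\xi_1 .$$
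The left side is invariant under the tilde operation and the right side is not. This proves the $N=1$ part of the Theorem.

For example, the equation of [6] has $a\circ b=a\,\mathcal Db$, whose associator is $a\,b\,c_x\neq0$. That equation was obtained from a hierarchy by setting all even coefficients $\Phi_{2n}$ of the Lax operator to zero. This truncation is not preserved by the flows: eq. (4.6) of [6] gives $\partial_y\Phi_2=-2\Phi_1\partial^{-1}\partial_y\Phi_1$ on it. Our result does not affect the full hierarchies of [3,6].

## 4. *The Integrable $N=2$ SKP Equation and Its Embedding*

We recall the following from [7]. Let $P,P'$ be pseudo-differential operators in $\partial$ with even superfield coefficients. Then $(DP\bar D)(DP'\bar D)=D(P*P')\bar D$, where
$$P*P'=P\,\partial\,P'+(DP)(\bar DP'),\tag{4.1}$$
and $D,\bar D$ act on coefficients in the last term. This product is associative, with unit $\partial^{-1}$. For $L=1+\sum_{j\ge1}\ell_j\partial^{-j}$, let $M_n$ be the differential part of $L^{*n}$. The flows
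$$\partial_nL=[M_n,L]_*\tag{4.2}$$
commute, and they imply the zero-curvature equations for the $M_n$.

Put $\ell_1=\Phi$, $\partial_2=\partial_y$ and $\partial_3=\partial_t$, and define $W=2\ell_2+\Phi_x+\Phi^2$. Then
$$M_2=\partial+2\Phi,\qquad M_3=\partial^2+3\Phi\,\partial+m,\qquad m=\tfrac32(W+\Phi_x+\Phi^2).\tag{4.3}$$
From (4.1) we find
$$Z\equiv\partial_tM_2-\partial_yM_3+[M_2,M_3]_*=3(W_x-\Phi_y)\,\partial+Z_0,\tag{4.4}$$
$$\begin{aligned}Z_0={}&2\Phi_t-m_y+m_{xx}+2\Phi m_x-2m\Phi_x-2\Phi_{xxx}-6\Phi\Phi_{xx}\\&+2D\Phi\,\bar Dm-2Dm\,\bar D\Phi-6D\Phi\,\bar D\Phi_x .\end{aligned}$$
When $W_x=\Phi_y$, the two lines of $Z_0$ reduce respectively to
$$2\Phi_t-\tfrac12\Phi_{xxx}+3\Phi^2\Phi_x-\tfrac32W_y-3W\Phi_x$$
and
$$3(D\Phi\,\bar DW-DW\,\bar D\Phi)-3(D\Phi\,\bar D\Phi)_x .$$
Therefore $Z=0$ is exactly the system (1.3).

We next check that the flows (4.2) give symmetries in the sense of Section 2. The $y$-flow reads
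$$\partial_y\ell_j=2\,\partial\ell_{j+1}+\partial^2\ell_j+(\text{terms quadratic in }\ell_1,\dots,\ell_j).\tag{4.5}$$
It determines each $\ell_j$ as an expression in $\Phi$ with coefficients in the rings $R_n$. Substitution in $\partial_n\ell_1$ defines a superfield flow $X_n$ for $\Phi$. Since $\partial_n$ commutes with $\partial_2$, induction on $j$ in (4.5) shows that $X_n$ acts on every $\ell_j$ as $\partial_n$ does. Hence the $X_n$ commute, and $X_3$ is (1.3).

To linear order, (4.5) says $\ell_{j+1}=q\,\ell_j$. The linear part of $X_n$ is therefore
$$\sum_{j=1}^n\binom nj\xi^jq^{n-j}=\omega_n .$$
So (1.3) has a symmetry with linear part $f(p)-f(q)$ for every polynomial $f$.

We now embed (1.3) in the $N=2$ SCS equations $F_{AB}=0$, which are the reduction of SDSYM theory used in [2]. As in the bosonic construction of [13], the gauge algebra is infinite-dimensional. It consists of the differential operators on an auxiliary superspace $(x',\theta',\bar\theta')$.

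Let $Q=\partial_\theta-\frac12\bar\theta\partial$ and $\bar Q=\partial_{\bar\theta}-\frac12\theta\partial$, and let primes denote operators in the auxiliary variables. A hat means that a superfield is evaluated at
$$\big(x+x'-\tfrac12(\theta\bar\theta'+\bar\theta\theta'),\ \theta+\theta',\ \bar\theta+\bar\theta'\big).$$
In $\hat M_n$ we also replace $\partial$ by $\partial'$. Our ansatz for the gauge-covariant derivatives is
$$\begin{gathered}\nabla=D-Q',\qquad\bar\nabla=\bar D-\bar Q',\qquad\nabla_x=\partial-\partial',\\ \nabla_y=\partial_y-D'\hat M_2\bar D',\qquad\nabla_t=\partial_t-D'\hat M_3\bar D' .\end{gathered}\tag{4.6}$$

Since $\{Q',\bar Q'\}=-\partial'$, we have $\nabla^2=\bar\nabla^2=0$ and $\{\nabla,\bar\nabla\}=\nabla_x$. By the chain rule, $\nabla$, $\bar\nabla$ and $\nabla_x$ annihilate hatted superfields, while $D'\hat\Phi=\widehat{D\Phi}$ and $\bar D'\hat\Phi=\widehat{\bar D\Phi}$. Also, $\nabla$ and $\bar\nabla$ anticommute with $D'$ and $\bar D'$. Thus every component of the field strength vanishes identically, except
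$$F_{yt}=D'\hat Z\,\bar D' .\tag{4.7}$$
Hence $F_{AB}=0$ is *equivalent* to (1.3). The linear system of this connection is the Lax pair of the equation.

## 5. *Classification of $N=2$ SKP Equations*

We first need the associative products of a single boson.

**Lemma 4.** *Let $\lambda$ have degree at most one in $r$ and satisfy (3.4). Then $\lambda=S$ or $\lambda=S\,(r+h)$, where $h$ is a constant and $S(\xi_1,\xi_2)$ is a symmetric solution of*
$$S(\xi_{12},\xi_3)\,S(\xi_1,\xi_2)=S(\xi_1,\xi_{23})\,S(\xi_2,\xi_3).\tag{5.1}$$

*Proof.* Assume $\lambda\neq0$. Its leading coefficient $S$ satisfies (5.1). Consequently $\beta(\xi_1,\xi_2)=S(\xi_1,\xi_2)/S(\xi_2,\xi_1)$ obeys $\beta(\xi_{12},\xi_3)=\beta(\xi_1,\xi_3)\beta(\xi_2,\xi_3)$. Setting $\xi_2=\xi_1$ and comparing degrees in $\xi_1$ gives $\beta=1$.

If $\lambda=S\,(r+h(\xi_1,\xi_2))$, then (3.4) becomes
$$\big(r+h(\xi_1,\xi_2)\big)\big(s+h(\xi_{12},\xi_3)\big)=\big(r+h(\xi_1,\xi_{23})\big)\big(s+h(\xi_2,\xi_3)\big),\qquad r=s+\xi_2 .$$
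The linear factors in $s$ must agree in some order. The crossed order requires $h(\xi_2,\xi_3)-h(\xi_1,\xi_2)=\xi_2$. This makes $h$ independent of both arguments, and so is contradictory. The direct order makes $h$ constant. ∎

Now let $K$ be an integrable extension of (1.2). The purely bosonic plane waves are spanned by
$$e_\pm=\exp\big[\xi(x\mp\tfrac12\theta\bar\theta)+\eta y\big],\qquad De_+=\bar Qe_+=0,\qquad\bar De_-=Qe_-=0 .$$
The operator (2.2) multiplies $e_\pm$ by $\Omega_\pm$.

**(i) The value of $\alpha$.** Superfield flows commute with the derivations $Q$ and $\bar Q$. The bosonic waves annihilated by $\bar Q$ are the multiples of $e_+$, and those annihilated by $Q$ are the multiples of $e_-$. Each family therefore carries a one-component subsystem, preserved by all superfield symmetries. In particular $e_\pm\circ e_\pm=\lambda^\pm e_\pm$, and (2.9) gives
$$\lambda^\pm+\tilde\lambda^\pm=\mp\tfrac16(\alpha+2)\,\xi_{12}.\tag{5.2}$$

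Lemma 2 applies to at least one of the two subsystems. By Lemma 4, the corresponding left side of (5.2) is $2S$ or $2hS$, and so satisfies (5.1). No non-zero multiple of $\xi_{12}$ does. Therefore $\alpha=-2$.

**(ii) The symmetry has a scalar linear part.** Write
$$e_+\circ e_-=A\,e_++B\,e_-,\qquad e_-\circ e_+=C\,e_++E\,e_- .$$
The right side of (2.9) is now $Da\,\bar Db+Db\,\bar Da$. Since $De_-\,\bar De_+=(\xi_1\xi_2/\xi_{12})(e_+-e_-)$, we get
$$A+\tilde C=\frac{\xi_1\xi_2}{\xi_{12}},\qquad B+\tilde E=-\frac{\xi_1\xi_2}{\xi_{12}}.\tag{5.3}$$

So $A$ or $C$ is non-zero. The derivation property in Lemma 2 gives, respectively,
$$\Omega_+(p,r)+\Omega_-(r,q)=\Omega_+(p,q)\quad\text{or}\quad\Omega_-(p,r)+\Omega_+(r,q)=\Omega_+(p,q).\tag{5.4}$$
Fixing $p$ in the first case, or $q$ in the second, shows that $\Omega_-(p,q)=f(p)-f(q)$ with $f$ rational. The same argument with $B$ or $E$ shows that $\Omega_+$ is also such a difference. Then (5.4) forces $\Omega_+=\Omega_-\equiv\Omega$. Moreover $f$ is a polynomial, because $\Omega\in R_1$.

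By Lemma 2 the full resonant product is associative. Lemma 4 and (5.2) now give $\lambda^\pm=S_\pm\,r$.

**(iii) Products of bosonic waves.** Consider the equation
$$\lambda_{prs}X_{psq}=X_{prq}X_{rsq}.\tag{5.5}$$
The $e_-$ components of the associators of $(e_+,e_+,e_-)$ and $(e_-,e_+,e_+)$ show that $-\tilde E$ and $B$ solve (5.5) with $\lambda=\lambda^+$. Here we used $\tilde\lambda^+=-\lambda^+$. In the same way, $C$ and $-\tilde A$ solve it with $\lambda=\lambda^-$. By (5.3), in each pair the first solution minus the second equals $\xi_1\xi_2/\xi_{12}$. In particular $S_\pm\neq0$, since $\lambda=0$ allows only $X=0$.

Counting degrees in (5.5), a non-zero solution has the form $X=X_1\,(r+h(\xi_1,\xi_2))$ with $X_1\ne0$. The factor $r$ on the left must equal $r+h(\xi_1,\xi_{23})$ or $s+h(\xi_2,\xi_3)$. Hence $X=X_1r$ or $X=X_1p$.

Each pair therefore consists of $X_1r$ and $X_1p$, where $X_1=\sigma_\pm\xi_2/\xi_{12}$ and $\sigma_\pm\in\{1,-1\}$. The leading coefficient of (5.5) gives $S_\pm=\sigma_\pm$.

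The reflection $y\to-y$ replaces $\lambda^\pm$ by $\tilde\lambda^\pm$, so we may take $\sigma_+=1$. Then $B=r\xi_2/\xi_{12}$ and $E=q\xi_1/\xi_{12}$. If $\sigma_-=-1$, then $A=-q\xi_1/\xi_{12}$. The $e_+$ component of the associator of $(e_+,e_+,e_-)$ requires
$$r\,A_{psq}=r\,A_{rsq}+A_{prq}B_{rsq}.$$
By the identity $\xi_{12}\xi_{23}-\xi_2\xi_{123}=\xi_1\xi_3$, this would reduce to $r=s$, which is false. Thus $\sigma_-=1$, and
$$\lambda^\pm=r,\qquad(A,B,C,E)=\frac{(r\xi_1,\ r\xi_2,\ p\xi_2,\ q\xi_1)}{\xi_{12}}.$$
The ordinary product of waves is $e_+e_-=(\xi_1e_++\xi_2e_-)/\xi_{12}$. Hence these are precisely the values on bosonic waves of
$$a\bullet b=r\,ab+Da\,\bar Db .\tag{5.6}$$

**(iv) The remaining quadratic terms.** Let $a_\pm$ be the chiral and antichiral parts of $a$. A general even bilinear expression is a combination of eight monomials:
$$a_+b_+,\quad a_+b_-,\quad a_-b_+,\quad a_-b_-,\quad Da\,\bar Db,\quad\bar Da\,Db,\quad Da\,Db,\quad\bar Da\,\bar Db .$$
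The first six are independent on bosonic waves, and the last two vanish there. So
$$a\circ b=a\bullet b+d\;Da\,Db+d'\,\bar Da\,\bar Db .$$

Grade the associator by the number of $D$'s minus the number of $\bar D$'s. Its part of degree $2$, evaluated with $Dc=0$, and its part of degree $-2$, evaluated with $\bar Da=0$, give
$$s\,d_{prs}=q\,d_{prq},\qquad p\,d'_{psq}=r\,d'_{rsq}.$$
Thus $q\,d_{prq}$ is independent of $q$. But $d$ has no pole along $q=0$, because its denominator depends only on $\xi_1,\xi_2$. Hence $d=0$, and likewise $d'=0$.

The resonant product is therefore (5.6). For (1.3) we have
$$K_2=\tfrac32\big[\xi_{12}(Da\,\bar Db+Db\,\bar Da)+(v_1\xi_2+v_2\xi_1)\,ab+(v_1-v_2)(Da\,\bar Db-Db\,\bar Da)\big],$$
which gives the same product. The two quadratic terms thus agree on the line $z_1=0$. By symmetry they also agree on the parallel line $z_1=-\xi_{12}$. Being affine in $(v_1,v_2)$, they coincide.

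**(v) Higher terms.** Let $K^*$ denote (1.3), and let $G$ be the higher symmetry of $K$. By Section 4, $K^*$ has a symmetry $G^*$ with the same linear part $\Omega=f(p)-f(q)$.

Suppose $K_j=K_j^*$ for $j<n$, where $n\ge3$. Equations (2.7) and (2.8) give $H_j=H_j^*$ and $G_j=G_j^*$ for $j<n$. At order $n$ they give
$$(\delta_n\Omega)\,(K_n-K_n^*)=\Delta_n\,(G_n-G_n^*).$$
By Lemma 1, $\Delta_n$ divides $K_n-K^*_n$. The former has degree two in the $\eta_i$, and the latter has degree at most one. Hence $K_n=K_n^*$, and by induction $K=K^*$. This completes the proof of the Theorem. ∎

## 6. *Exact Solutions*

Solutions of (1.3) follow from the usual Wronskian dressing method, whose super version appears in [14]. Take $n$ even chiral superfields $\psi_j$ and $n$ odd chiral superfields $\chi_j$, all satisfying $\varphi_y=\varphi_{xx}$ and $\varphi_t=\varphi_{xxx}$. We work where the $x$-Wronskians of $\{\psi_j\}$, $\{\partial\psi_j\}$ and $\{\bar D\chi_j\}$ are invertible. There the $2n$ linear equations
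$$\varphi+\sum_{k=0}^{n-1}\big(a_k\,\partial^{k+1}\varphi+\beta_k\,\partial^k\bar D\varphi\big)=0,\qquad\varphi\in\{\psi_j,\chi_j\},\tag{6.1}$$
have a unique solution, and $a_{n-1}$ is invertible. We claim that (1.3) is solved by
$$\Phi=-\partial_x\ln a_{n-1},\qquad W=-\partial_y\ln a_{n-1}.\tag{6.2}$$

Applying $D$ to (6.1) gives a homogeneous system with the same matrix for $(Da_k-\beta_k,\ D\beta_k)$. Hence $\beta_k=Da_k$. Put $P=\partial^{-1}+\sum a_k\partial^k$. Then $DP\bar D$ annihilates every $\varphi$, where $D\partial^{-1}\bar D$ acts as the identity on chiral superfields.

Let $L=P*1*P^{-1}$, with the inverse taken for the product (4.1). For $j=2,3$ consider
$$Y_j=\partial_jP+P\,\partial^j-M_j*P=\partial_jP+(L^{*j}-M_j)*P .$$
The first form shows that $Y_j$ is a differential operator and that $DY_j\bar D$ annihilates every $\varphi$. The second shows that its order is at most $n-1$. The matrix of (6.1) is invertible, so $Y_j=0$. Thus $L$ obeys (4.2) for $j=2,3$, and $Z=0$. The coefficients of $\partial^{n-1}$ in $L*P=P\partial$ and in $Y_2=0$ give (6.2).

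For $n=1$ the result is $\Phi=U_x$, $W=U_y$, with
$$U=\ln\frac{\psi_x\,\bar D\chi-\chi_x\,\bar D\psi}{\psi\,\bar D\chi-\chi\,\bar D\psi}.\tag{6.3}$$
Multi-soliton solutions arise when each $\psi_j$ and $\chi_j$ is a finite sum of terms
$$(c+\bar\theta\gamma)\exp\big[\nu(x-\tfrac12\theta\bar\theta)+\nu^2y+\nu^3t\big],$$
where $c$ and $\gamma$ have opposite parities. Each exponential carries its own Grassmann parameter. By contrast, the solutions in [2] are constant superfields multiplied by a single bosonic function.

## 7. *Concluding Remarks*

We have shown that (1.3) is, up to $y\to-y$, the only integrable extension of the SKdV equations (1.1) and (1.2). It has a Lax pair, commuting flows, multi-soliton solutions and an embedding in SCS theory. The integrable SKdV equations with $N=1$, and with $N=2$ and $\alpha=1,4$, have no such extension. Integrability of the $y$-independent sector, on which the conjecture of [2] rested, is therefore not enough.

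The bound of one $y$-derivative is sharp for the nonlocal class considered here. At $\eta_i=0$ each $\Delta_n$ is a unit of $R_n$, so (2.7) formally linearizes any SKdV equation. Applying that same substitution to $w_t=\omega_3w$ produces an equation with two $y$-derivatives in its nonlinear terms. It has the prescribed SKdV limit and infinitely many symmetries, but it is only the linear equation in other variables.

Our non-integrability statements concern translation-invariant superfield symmetries. We have not examined other tests, such as the Painlevé property. Lemmas 1 and 2 hold for any finite number of fields, so the same method can be applied to SKdV systems with $N>2$.
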